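\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Smooth self-similar profiles of the gCLM model]{Smooth self-similar blowup profiles of the generalized Constantin--Lax--Majda model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Qin, Wang, and Wei proved that for every $a\le1$ the generalized Constantin--Lax--Majda model has an exactly self-similar blowup whose profile is smooth inside its support. We give a short, self-contained proof of their theorem in full, including the three types of tail, the uniform support estimates, and the explicit thresholds in $a$. We write the velocity as an integral of the profile along affine maps of $x^2$, and we prescribe the outflow rate at the origin instead of normalizing the profile. The resulting map acts continuously on a simple compact convex set. One pointwise inequality then excludes the trivial fixed point and forces every other fixed point to decay.
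\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the generalized Constantin--Lax--Majda (gCLM) equation
\begin{equation}\label{eq:gCLM}
\om_t+au\om_x=u_x\om,\qquad u_x=\HH(\om),\qquad u(0)=0,
\end{equation}
on the real line, where $\HH$ is the Hilbert transform. It imitates the vorticity equation of a three-dimensional ideal fluid. The right side stands for vortex stretching, and $a$ sets the strength of the advection that competes with it. The case $a=0$ is due to Constantin, Lax, and Majda \cite{CLM}, the case $a=1$ to De Gregorio \cite{DG}, and the whole family to Okamoto, Sakajo, and Wunsch \cite{OSW}. We look for solutions of the form
\begin{equation}\label{eq:ansatz}
\om(x,t)=\frac1{T-t}\,\Omega\left(\frac{x}{(T-t)^{c_l}}\right),
\end{equation}
which focus when $c_l>0$ and expand when $c_l<0$. Our purpose is to give a short proof of the following result of Huang, Qin, Wang, and Wei \cite{HQWW}.

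\begin{theorem}\label{thm:informal}
For every $a\le1$, equation \eqref{eq:gCLM} has a solution \eqref{eq:ansatz} with an odd profile $\Omega\in L^\infty(\R)\cap\dot H^1(\R)$ such that $\Omega'(0)<0$ and $-\Omega(x)/x$ is a nonincreasing convex function of $x^2$. The profile is smooth inside its support. It has compact support if $c_l<0$, Gaussian decay if $c_l=0$, and a tail of order $|x|^{-1/c_l}$ if $c_l>0$. There are constants $1/2<\underline a<\overline a<1$ such that $c_l>0$ for $a<\underline a$ and $c_l<0$ for $a>\overline a$.
\end{theorem}

The quantitative statement, which is the one we prove, is Theorem \ref{thm:main}.

We first recall the earlier work. Smooth profiles were found for $a$ near $0$ by Elgindi and Jeong \cite{EJ}, and for $a=1/2$ by Chen \cite{Chen} and by Lushnikov, Silantyev, and Siegel \cite{LSS}. The computations in \cite{LSS} also place the sign change of $c_l$ at $a\approx0.6891$. For $a=1$, compactly supported profiles were obtained by Chen, Hou, and Huang \cite{CHH} with computer assistance, and by Huang, Tong, and Wei \cite{HTW} as eigenfunctions of a compact operator. The paper \cite{HQWW} covered all $a\le1$ by applying Schauder's theorem to a map that preserves monotonicity and convexity in $x^2$.

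That scheme has since been adapted to other models \cite{HL,HQSW}. Huang and Li \cite{HuangLi} used the profiles of \cite{HQWW} to obtain blowup from $C_c^\infty$ data for all $a\le1$. Hou, Qin, and Song \cite{HQS} built a periodic counterpart for $0<a<1$, extended the focusing range to $a\le0.6702\ldots$, and found a profile with $c_l=0$. Both of these papers rely on \cite{HQWW} for the whole-line theory, and we know of no other proof of the full theorem.

We keep the unknown $-\Omega/x$, the shape conditions, and the use of Schauder's theorem from \cite{HQWW}. Three changes shorten the argument.
\begin{enumerate}
\item We use a formula for $u/x$ in which preservation of monotonicity and convexity is visible without computation. It is a form of the classical factorization of radial Riesz potentials into one-dimensional fractional integrals; see Rubin \cite{Rubin}.
\item We fix the outflow rate $c_l+au'(0)$ in advance. The map then has no nonlocal denominator, and its invariant set needs no nondegeneracy condition. It does have a trivial fixed point, which we avoid by a perturbation in the spirit of Krasnosel'skii's cone expansion \cite{Kras} and Browder's ejective fixed points \cite{Browder}. The inequality that makes this work also gives the decay of the profile.
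\item We bound the quadratic form that determines $c_l$ by Minkowski's inequality, which reduces it to a single parabolic cap. A reduction of this kind, for a different kernel, is used in \cite{HQS}.
\end{enumerate}
No result of \cite{HQWW} is assumed. Beyond basic real analysis we use only Schauder's theorem and the standard facts listed in Appendix \ref{app:hilbert}.

Section \ref{sec:profile} states the full theorem and turns the profile equation into a first-order equation in $x^2$. Section \ref{sec:existence} constructs a solution, and Section \ref{sec:properties} derives its properties. Section \ref{sec:comparison} compares the proof with the original one step by step.

\section{The equation for the profile}\label{sec:profile}

\subsection{Statement of the main theorem}
From now on $\om$ denotes the profile. The ansatz \eqref{eq:ansatz} solves \eqref{eq:gCLM} when
\begin{equation}\label{eq:profile}
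(c_lx+au)\om'=(c_\om+u')\om,\qquad u'=\HH(\om),\qquad u(0)=0,
\end{equation}
holds with $c_\om=-1$. Our profiles are Lipschitz and satisfy \eqref{eq:profile} classically, except possibly at the two endpoints of a compact support. For $\alpha,\beta>0$, the equation is invariant under
\begin{equation}\label{eq:scaling}
(\om(x),c_l,c_\om)\mapsto(\alpha\om(\beta x),\alpha c_l,\alpha c_\om).
\end{equation}

\begin{theorem}[{\cite[Theorem 2.1]{HQWW}}]\label{thm:main}
Let $a\le1$. Equation \eqref{eq:profile} has a solution with $c_\om=-1$ and $\om\in L^\infty(\R)\cap\dot H^1(\R)$ odd, such that
\begin{equation}\label{eq:normalization}
\om'(0)<0,\qquad \om(x)=\om'(0)\big(x-x^3+O(x^5)\big)\quad\text{as }x\to0.
\end{equation}
On $[0,\infty)$ the function $-\om(x)/x$ is nonnegative, convex in $x^2$, and strictly decreasing as long as it is positive. For some $\mu_a\in(0,\min\{1,|a|^{-1}\})$,
\begin{equation}\label{eq:cl}
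c_l=\frac{1-a(2-\mu_a)}{1-a\mu_a}.
\end{equation}
Thus $c_l=-1$ for $a=1$, $|c_l|<1$ for $0<a<1$, $c_l=1$ for $a=0$, and $\max\{1,|a|\}<c_l<1+2|a|$ for $a<0$; in particular $c_l\to\infty$ as $a\to-\infty$. In the following alternatives $C_a\in(0,\infty)$, and $\bar C,\tilde C,\hat C$ are positive absolute constants.
\begin{enumerate}
\item If $c_l<0$, then $\om$ is supported in an interval $[-L_a,L_a]$, smooth on $(-L_a,L_a)$, and negative on $(0,L_a)$. Moreover $\om(x)/(L_a-x)^{p_a}\to-C_a$ as $x\uparrow L_a$, where
\[
\bar C|c_l|^{-1/2}\le L_a\le\tilde C|c_l|^{-1/2},\qquad
p_a\ge\max\left\{\frac{3-a}{2a},\ \frac1a+\frac{1-a}{a}\hat CL_a^2\right\}.
\]
\item If $c_l=0$, then $\om<0$ on $(0,\infty)$, $\om\in H^k(\R)$ for all $k\geq0$, and $x^{-2}\ln|\om(x)|\to-C_a$ as $x\to\infty$.
\item If $c_l>0$, then $\om<0$ on $(0,\infty)$, $\om'\in H^k(\R)$ for all $k\geq0$, and $x^{1/c_l}\om(x)\to-C_a$ as $x\to\infty$.
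\end{enumerate}
Case $(3)$ holds whenever $a<\underline a$, and case $(1)$ whenever $a>\overline a$, where
\[
\underline a=\frac{400}{848-9\pi^2}\approx0.5269,\qquad \overline a=\frac{64}{176-9\pi^2}\approx0.7342.
\]
\end{theorem}

The expansion in \eqref{eq:normalization} is the normalization used in the proof in \cite{HQWW}. We include it because, by \eqref{eq:scaling}, the bounds on $L_a$ have content only once the length scale is fixed.

\subsection{Reformulation in the variable $x^2$}\label{sec:reformulation}
Write
\[
s=x^2,\qquad \om(x)=-xf(x),\qquad f(x)=\phi(s),\qquad u(x)=xw(x).
\]
Suppose for now that $\om$ is Lipschitz and $0\le f\le C(1+|x|)^{-1-\delta}$ for some $\delta>0$. Integrating $u'=\HH(\om)$ gives, for $x>0$,
\begin{equation}\label{eq:w}
w(x)=\int_0^\infty K(y/x)f(y)\dd y,\qquad K(t):=\frac t\pi\ln\left|\frac{1+t}{1-t}\right|.
\end{equation}
The kernel $K$ is locally integrable and bounded at infinity. On $(0,1)$, the ratio $K(t)/t^2$ increases from the value $2/\pi$.

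\begin{lemma}\label{lem:average}
We have
\[
w(x)=\frac2\pi\int_0^1\!\!\int_0^\infty\phi\big(y^2+(1-t^2)x^2\big)\dd y\dd t .
\]
\end{lemma}

\begin{proof}
Substitute $z^2=y^2+(1-t^2)x^2$ for $y$ and exchange the integrals. With $t_0=\sqrt{(x^2-z^2)_+}/x$, the coefficient of $f(z)$ is
\[
\frac{2z}\pi\int_{t_0}^1\frac{\dd t}{\sqrt{z^2-x^2+t^2x^2}}=\frac{2z}{\pi x}\ln\frac{x+z}{\sqrt{|x^2-z^2|}}=K(z/x).\qedhere
\]
\end{proof}

Hence $w(0)=b:=\frac2\pi\int_0^\infty f$, and $w(x)=b-W(s)$ with
\begin{equation}\label{eq:W}
W(s):=\frac2\pi\int_0^1\!\!\int_0^\infty\Big(\phi(y^2)-\phi\big(y^2+(1-t^2)s\big)\Big)\dd y\dd t .
\end{equation}
Given a constant $\lambda>0$, put
\begin{equation}\label{eq:VN}
V:=\lambda-aW,\qquad N:=W'+\frac{1-a}2\cdot\frac Ws,
\end{equation}
and choose
\begin{equation}\label{eq:rates}
c_l=\lambda-ab,\qquad c_\om=\lambda-b .
\end{equation}
Primes on $\phi,W,V$ are derivatives in $s$, and primes on $\om,f,u,w$ are derivatives in $x$. Then $c_lx+au=xV$, $c_\om+u'=\lambda-W-2sW'=V-2sN$, and $\om'=-\phi-2s\phi'$. So \eqref{eq:profile} becomes
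\begin{equation}\label{eq:ode}
V\phi'=-N\phi .
\end{equation}
This equation does not involve $b$. We will solve it without assuming any decay and prove the decay afterwards.

\section{Existence by a fixed-point argument}\label{sec:existence}

\subsection{The fixed-point problem}
Let
\[
\D:=\big\{\phi:[0,\infty)\to\R\ :\ \phi\text{ is convex and nonincreasing},\ (1-s)_+\le\phi(s)\le1\big\}.
\]
For $\phi\in\D$, let $\psi$ be the right derivative of $-\phi$. It is nonincreasing, with $0\le\psi\le1$ and $\int_0^\infty\psi\le1$. Hence $\psi(s)\le\min\{1,1/s\}$. By the Arzel\`a--Ascoli theorem, $\D$ is a compact convex subset of the Banach space of continuous functions with finite norm $\sup|\phi(s)|/(1+s)$. Convergence in $\D$ is the same as pointwise convergence.

For the rest of the paper we fix
\[
\lambda:=\frac{2(3-a)}{3\pi}.
\]
For $\phi\in\D$, define $W,V,N$ by \eqref{eq:W} and \eqref{eq:VN}, let $S:=\sup\{s:V(s)>0\}\in(0,\infty]$, and set
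\[
\RR_a(\phi)(s):=\exp\left(-\int_0^s\frac NV\right)\quad\text{for }s<S,\qquad \RR_a(\phi)(s):=0\quad\text{for }s\ge S.
\]
Fixed points of $\RR_a$ solve \eqref{eq:ode}. The constant $\phi\equiv1$ is one of them, and we need another.

\subsection{Properties of $W$ and $\RR_a$}

\begin{lemma}\label{lem:W}
For $\phi\in\D$, the function $W$ is $C^1$, nondecreasing, and concave, and
\begin{equation}\label{eq:key}
W'(s)\ge\frac{\sqrt s}{2\pi}\,\psi(s).
\end{equation}
If $\phi\not\equiv1$, then $W'>0$ everywhere. The function $N$ is continuous and nonincreasing, and $W'\le N\le\lambda$.
\end{lemma}

\begin{proof}
By Tonelli's theorem, $W$ is the primitive, vanishing at $0$, of
\begin{equation}\label{eq:Wprime}
W'(s)=\frac2\pi\int_0^1\!\!\int_0^\infty(1-t^2)\,\psi\big(y^2+(1-t^2)s\big)\dd y\dd t .
\end{equation}
The integrand is nonnegative, nonincreasing in $s$, and at most $\min\{1,y^{-2}\}$. Since $\psi$ has only countably many jumps, $W'$ is continuous. Restricting the integral to $y\le t\sqrt s$, where the argument of $\psi$ is at most $s$, gives \eqref{eq:key}. If $\phi\not\equiv1$, then $\psi>0$ near $0$, so the integrand is positive near $(t,y)=(1,0)$.

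Concavity makes $W/s$ nonincreasing, and hence $N$ too. Finally, since $0\le\psi\le1$ and $\int\psi\le1$,
\[
N(0)=\frac{3-a}2W'(0)=\lambda\int_0^\infty\frac{\psi(\sigma)}{2\sqrt\sigma}\dd\sigma\le\lambda\int_0^1\frac{\dd\sigma}{2\sqrt\sigma}=\lambda.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:R}
The map $(a,\phi)\mapsto\RR_a(\phi)$ sends $(-\infty,1]\times\D$ continuously into $\D$.
\end{lemma}

\begin{proof}
Let $h=\RR_a(\phi)$. On $[0,S)$ we have $-h'=N\cdot h/V$ and
\[
\Big(\ln\frac hV\Big)'=\frac{aW'-N}{V}\le0 .
\]
So $-h'$ is nonnegative and nonincreasing, and $-h'(0)=N(0)/\lambda\le1$. If $S<\infty$, then $a>0$ and $N\ge-V'/a$, so $h\le(V/\lambda)^{1/a}\to0$ as $s\uparrow S$. In either case $h\in\D$.

Let $(a_j,\phi_j)\to(a,\phi)$ and $h_j=\RR_{a_j}(\phi_j)$. By convexity, $\psi_j\to\psi$ outside a countable set. By \eqref{eq:Wprime}, $W_j'\to W'$ pointwise and boundedly. Hence $N_j\to N$ pointwise and boundedly, and $V_j\to V$ locally uniformly. This gives $h_j(s)\to h(s)$ for $s<S$. For $s\ge S$, monotonicity gives $\limsup h_j(s)\le\inf_{\sigma<S}h(\sigma)=0$.
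\end{proof}

\subsection{Existence of a nontrivial fixed point}
By \eqref{eq:key}, the map $\RR_a$ steepens any function that is still large at a distant point. So if we perturb the map only at such functions, we create no new fixed points.

\begin{theorem}\label{thm:existence}
Let $a\le1$ and $s_a:=(2^{|a|+3}\pi\lambda)^2$. Then $\RR_a$ has a fixed point $\phi\in\D$ with $\phi(s_a)\le1/2$.
\end{theorem}

\begin{proof}
Put $\theta(\phi):=(\phi(s_a)-1/2)_+\in[0,1/2]$. The map
\[
\phi\mapsto(1-\theta(\phi))\,\RR_a(\phi)+\theta(\phi)\,e^{-s}
\]
sends $\D$ continuously into itself, so it has a fixed point $\phi$ by Schauder's theorem. It suffices to show that $\theta=\theta(\phi)$ is zero.

Suppose $\theta>0$ and let $h=\RR_a(\phi)$. Since $\phi(s_a)>1/2>e^{-s_a}$, we have $h(s_a)>1/2$, and so $s_a<S$. Also $(Vh^{|a|})'=-(aW'+|a|N)h^{|a|}\le0$, so $V(s_a)\le2^{|a|}\lambda$. By \eqref{eq:key},
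\[
-h'(s_a)=\frac{Nh}{V}(s_a)\ge\frac{\sqrt{s_a}}{2\pi}\cdot\frac{\psi(s_a)}{2^{|a|+1}\lambda}=2\psi(s_a).
\]
Therefore $\psi(s_a)=-(1-\theta)h'(s_a)+\theta e^{-s_a}>\psi(s_a)$, a contradiction.
\end{proof}

\section{Properties of the solutions}\label{sec:properties}

In this section $\phi\not\equiv1$ is any fixed point of $\RR_a$ in $\D$. We put $f(x)=\phi(x^2)$, $\om=-xf$, and $L=\sqrt S\in[1,\infty]$. On $[0,S)$, both $\phi$ and $\psi=N\phi/V$ are positive. From $\psi\le\min\{1,1/s\}$ we get $|f'|\le2\min\{|x|,1/|x|\}$, so $\om$ is Lipschitz. By \eqref{eq:ode},
\begin{equation}\label{eq:log}
\frac{x\om'}{\om}=\frac{\lambda-W-2sW'}{V}\le-\frac{W-\lambda}V,\qquad 0<x<L .
\end{equation}

\subsection{Decay and the scaling factors}

\begin{lemma}\label{lem:decay}
We have $W(\infty)>\lambda$. If $W(x_1^2)\ge(1+\epsilon)\lambda$ with $x_1>0$ and $0<\epsilon\le1$, and if $0<\delta\le\epsilon/(1+2|a|)$, then
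\begin{equation}\label{eq:decay}
f(x)\le(x_1/x)^{1+\delta},\qquad w(x)\le C_\delta\,x_1^{1+\delta}x^{-\delta}\qquad\text{for all }x>0,
\end{equation}
where $w$ is given by \eqref{eq:w}.
\end{lemma}

\begin{proof}
Suppose $W(\infty)\le\lambda$. Then $W<\lambda$ everywhere, so $S=\infty$ and $\psi>0$ everywhere. If $a=1$, then $\phi=V/\lambda$ and $W'=\lambda\psi$, which contradicts \eqref{eq:key} for large $s$.

If $a<1$, then $V$ lies between the positive numbers $\lambda$ and $(1-a)\lambda$. The equality in \eqref{eq:log} shows that $\ln|\om|$ has $s$-derivative at least $-W'/V$, which is integrable. So $\phi\gtrsim s^{-1/2}$ for $s\ge1$. Since also $N\ge(1-a)W(1)/(2s)$ there, \eqref{eq:key} gives $W'\gtrsim\sqrt s\,N\phi/V\gtrsim1/s$. This contradicts the boundedness of $W$.

For the second claim, note that on $[x_1,L)$ we have $(W-\lambda)/V\ge(W-\lambda)/(\lambda+|a|W)\ge\delta$. Integrating \eqref{eq:log} and using $f\le1$ gives the bound on $f$. The bound on $w$ follows with $C_\delta=\int_0^\infty K(t)t^{-1-\delta}\dd t<\infty$.
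\end{proof}

Section \ref{sec:reformulation} now applies. Thus $\om$ solves \eqref{eq:profile} with the factors \eqref{eq:rates}. Since $w(\infty)=0$, we have $b=W(\infty)$ and
\[
c_\om=\lambda-b<0 .
\]
Also $V=c_l+aw$. If $a\le0$, then $c_l>0$ and $V\ge\lambda$. If $a>0$, then $V$ decreases strictly to $c_l$. Hence $L<\infty$ if and only if $c_l<0$.

\begin{theorem}\label{thm:mu}
There is a number $\mu$ such that
\[
2\lambda=(1+a\mu)b,\qquad 0<\mu\le\overline\mu:=\frac{9\pi^2}{64}-\frac34<1 .
\]
If $a\ge1/2$, then $\mu\ge4\overline\mu/25$.
\end{theorem}

\begin{proof}
Write $\langle g\rangle=\frac2\pi\int_0^\infty gf$. Dividing \eqref{eq:profile} by $-x$ gives $(c_l+aw)(xf)'=(c_\om+u')f$. We integrate by parts on $(0,\infty)$, using $xf\to0$ and $xw'=u'-w$, and obtain
\[
a\langle w-u'\rangle=c_\om b+\langle u'\rangle .
\]
By \eqref{eq:commutator} and the antisymmetry of $\HH$,
\[
\int_\R u'f=-\int_\R\HH(xf)f=\int_\R xf\,\HH(f)=\int_\R(b-u')f .
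\]
Here $xf\in L^r$ for large $r$, and $f\in L^1\cap L^\infty$. Thus $\langle u'\rangle=b^2/2$, and the claimed identity holds with
\[
\mu:=\frac{2Q(f)}{b^2},\qquad Q(f):=\langle w\rangle-\frac{b^2}2 .
\]

Let $\rho=\min\{x/y,y/x\}$ and $\kappa_n=\frac1{2n-1}+\frac1{2n+1}$. Then $\pi(K(\rho)+K(1/\rho))-2=2\sum_{n\ge1}\kappa_n\rho^{2n}$ and $\rho^{2n}=4n\int_{\max\{x,y\}}^\infty(xy/r^2)^{2n}\dd r/r$. Symmetrizing \eqref{eq:w}, we find
\begin{equation}\label{eq:Q}
\begin{split}
Q(f)&=\frac2{\pi^2}\sum_{n\ge1}\kappa_n\int_0^\infty\!\!\int_0^\infty\rho^{2n}f(x)f(y)\dd x\dd y\\
&=\frac8{\pi^2}\sum_{n\ge1}n\kappa_n\int_0^\infty\left(\int_0^r(y/r)^{2n}f(y)\dd y\right)^2\frac{\dd r}r .
\end{split}
\end{equation}
So $Q$ is positive and increasing on nonzero functions $f\ge0$, and $\sqrt Q$ is the $L^2$ norm of a linear transform of $f$. Also $Q(f(\cdot/\ell))=\ell^2Q(f)$.

Let $f_*=(1-x^2)_+$ and $b_*=\frac2\pi\int_0^\infty f_*=\frac4{3\pi}$. Appendix \ref{app:cap} shows that $2Q(f_*)=\overline\mu\,b_*^2$. Since $\phi$ is convex and tends to $0$, we can write $f=\int f_*(\cdot/\ell)\dd\nu(\ell)$ with a measure $\nu\ge0$ on $(0,\infty)$. Minkowski's inequality gives
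\[
\sqrt{Q(f)}\le\sqrt{Q(f_*)}\int\ell\dd\nu(\ell)=\sqrt{Q(f_*)}\;\frac b{b_*},
\]
which is $\mu\le\overline\mu$. On the other hand, $f\ge f_*$ gives $\mu b^2\ge\overline\mu\,b_*^2$. For $a\ge1/2$ we have $b\le2\lambda=(3-a)b_*\le5b_*/2$, and the last claim follows.
\end{proof}

\begin{corollary}\label{cor:rates}
We have $0<\mu<\min\{1,|a|^{-1}\}$ and
\[
c_\om=-\frac b2(1-a\mu),\qquad c_l=\frac b2\big(1-a(2-\mu)\big).
\]
Moreover, $c_l<0$ if $a>\overline a$, and $c_l>0$ if $a<\underline a$.
\end{corollary}

\begin{proof}
The formulas follow from \eqref{eq:rates}. For $a<0$, the bound $\mu<1/|a|$ says that $\lambda>0$. If $a>1/(2-\overline\mu)=\overline a$, then $c_l<0$. If $c_l\le0$, then $a\ge1/(2-\mu)>1/2$, and therefore $a\ge1/(2-4\overline\mu/25)=\underline a$.
\end{proof}

\subsection{A uniform decay bound}
When $c_l\le0$ we have $1/2<a\le1$ and $\lambda<b<2\lambda$. So $\lambda$, $b$, and $|c_\om|$ are bounded above and below by positive absolute constants.

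\begin{lemma}\label{lem:uniform}
If $c_l\le0$, then $w(x)\le Cx^{-2}$ with an absolute constant $C$, and
\[
\lim_{x\to\infty}x^2w(x)=b_2:=\frac2\pi\int_0^\infty y^2f(y)\dd y\in(0,\infty).
\]
\end{lemma}

\begin{proof}
We claim that $W(n^2)\ge(1+1/n)\lambda$ for some absolute integer $n\geq1$. If not, choose for each $n$ a counterexample $(a_n,\phi_n)$ with $c_l\le0$, and pass to a convergent subsequence. By Lemma \ref{lem:R} and its proof, the limit is a fixed point with $W\le\lambda$ everywhere. By Fatou's lemma and the bound $b<2\lambda$, it is not constant. This contradicts Lemma \ref{lem:decay}.

Hence $w\le Cx^{-\delta}$ by \eqref{eq:decay}, where all constants are now absolute. On $[n,L)$ we have $V=c_l+aw\le w$ and $W-\lambda\ge\lambda/n$, so \eqref{eq:log} gives $x\om'/\om\le-cx^\delta$. This is at most $-3$ beyond an absolute point, so $f\le Cx^{-4}$. By \eqref{eq:w},
\[
x^2w(x)=\int_0^{x/2}\frac{K(y/x)}{(y/x)^2}\,y^2f(y)\dd y+O(x^{-1}).
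\]
The uniform bound follows from this and $w\le b$. The limit follows by dominated convergence.
\end{proof}

\subsection{Behavior of the tails}

\begin{theorem}\label{thm:tails}
The following statements hold, with absolute constants $c,C>0$.
\begin{enumerate}
\item If $c_l<0$, then $c\le|c_l|L^2\le C$, and $|\om(x)|/(L-x)^p$ has a finite positive limit as $x\uparrow L$, where $p\ge\max\{\frac{3-a}{2a},\ \frac1a+\frac{1-a}a\,cL^2\}$.
\item If $c_l=0$, then $x^{-2}\ln|\om(x)|\to c_\om/(2ab_2)<0$ as $x\to\infty$.
\item If $c_l>0$, then $x^{-c_\om/c_l}|\om(x)|$ has a finite positive limit as $x\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $V(S)=0$, we have $w(L)=|c_l|/a$ and $W(S)=\lambda/a$. Lemma \ref{lem:uniform} bounds $L^2w(L)$ from above. By \eqref{eq:w} and $f\ge f_*$, it is at least $\frac2\pi\int_0^1y^2f_*(y)\dd y$. This proves the bounds on $L$.

As $\om$ is Lipschitz with compact support, $u'=\HH(\om)\in H^1(\R)\subset C^{1/2}(\R)$. So $W'=(b-W-u')/(2s)$ and $N$ are $C^{1/2}$ near $S$. Since $V'(S)=-aW'(S)<0$, we get
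\[
-\frac{\phi'}\phi=\frac NV=\frac p{S-s}+O\big((S-s)^{-1/2}\big),\qquad
p:=\frac{N(S)}{aW'(S)}=\frac1a+\frac{1-a}{2a}\cdot\frac{W(S)}{SW'(S)} .
\]
The error is integrable, so the limit exists and is positive. The two lower bounds on $p$ come from the concavity of $W$, which gives
\[
SW'(S)\le W(S),\qquad SW'(S)\le2\big(W(S)-W(S/2)\big)\le2w(L/\sqrt2)\le CL^{-2}.
\]

For the other two cases, write \eqref{eq:profile} as
\[
\frac{\om'}\om=\frac{c_\om+w}{x(c_l+aw)}+\frac{w'}{c_l+aw}.
\]

(2) Integration gives $a\ln|\om|=c_\om\int_1^x\frac{\dd y}{yw(y)}+\ln(xw)+\text{const}$. Now use $x^2w\to b_2$.

(3) Here $c_l+aw\ge\min\{\lambda,c_l\}>0$. The first term is $c_\om/(c_lx)+O(x^{-1-\delta})$ by \eqref{eq:decay}. The second is integrable because $w$ is monotone and bounded.
\end{proof}

\subsection{Smoothness}

\begin{theorem}\label{thm:smooth}
The function $f$ is smooth on $I=(-L,L)$. If $L=\infty$, then $\om'\in H^k(\R)$ for all $k\geq0$.
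\end{theorem}

\begin{proof}
Let $A(x)=W(x^2)/x$ and $v(x)=V(x^2)$. By \eqref{eq:commutator}, $(x^2A)'=b-u'=x\HH(f)$. With $q:=\HH(f)-aA$, this and \eqref{eq:ode} give
\[
A(x)=\int_0^1t\,\HH(f)(tx)\dd t,\qquad v'=a\big(A-\HH(f)\big),\qquad f'=-\frac qv\,f\quad\text{on }I.
\]
Minkowski's inequality gives $\|A\|_{H^k(-r,r)}\le\|\HH(f)\|_{H^k(-r,r)}$ for $0<r\le\infty$.

We argue by induction on $k$, starting from $f\in L^2(\R)$. If $f\in H^k_{loc}(I)$, then $\HH(f)$, $q$, and $v'$ belong to $H^k_{loc}(I)$. Differentiate $f'=-qf/v$ a total of $k$ times, each time replacing $f'$ by $-qf/v$. This expresses $f^{(k+1)}$ as a linear combination of terms $fv^{-m}P$. Here $P$ is a nonempty product of $q$, $v'$, and their derivatives, of total order at most $k$, and $P=q$ when $k=0$. Every factor of $P$ is in $L^2_{loc}(I)$, and all but at most one are locally bounded. Hence $f\in H^{k+1}_{loc}(I)$.

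Now let $L=\infty$. Then $(1+|x|)fv^{-m}$ is bounded for every $m\geq0$. For $c_l>0$ this holds because $\inf v>0$. For $c_l=0$ it holds because $x^2v\to ab_2$ and $f$ has Gaussian decay. The same induction therefore works on all of $\R$ and gives $(1+|x|)f^{(k+1)}\in L^2(\R)$ for every $k\geq0$. Together with $f\in L^2(\R)$, this proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the fixed point of Theorem \ref{thm:existence}. By convexity it satisfies $1/(2s_a)\le\psi(0)\le1$. Apply \eqref{eq:scaling} with $\alpha=1/|c_\om|$ and $\beta=\psi(0)^{-1/2}$. The new solution has $c_\om=-1$ and satisfies \eqref{eq:normalization}. Its shape properties follow from $\phi\in\D$ and $\psi>0$ on $[0,S)$.

Corollary \ref{cor:rates} gives the two thresholds and \eqref{eq:cl}, with $\mu_a=\mu$. The ranges of $c_l$ follow by writing \eqref{eq:cl} as $c_l+1=2(1-a)/(1-a\mu)$ and using $0<\mu<\min\{1,|a|^{-1}\}$.

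Theorems \ref{thm:tails} and \ref{thm:smooth} give the three cases. In case (1), $\alpha$ and $\beta$ lie between positive absolute constants, so the estimates of $L$ and $p$ survive the rescaling. In case (2), Gaussian decay gives $\om\in L^2(\R)$. Finally, $\om$ is bounded by \eqref{eq:decay}. It lies in $\dot H^1(\R)$ by Theorem \ref{thm:smooth} when $L=\infty$, and because it is Lipschitz when $L<\infty$.
\end{proof}

Theorem \ref{thm:informal} follows at once.

\section{Comparison with the existing proof}\label{sec:comparison}

\subsection{Existence}
In \cite{HQWW}, the number $\lambda$ is a multiple of $c(f)=\frac2\pi\int_0^\infty(1-f)y^{-2}\dd y$, and the map divides by it. This requires a continuity estimate for $c(f)$ and a condition $f'(1/2)\le-\eta$ on the invariant set, whose preservation is proved by a bootstrap (Lemmas 3.2, 3.3, and 3.6 there). Fixing $\lambda$ removes these steps. Inequality \eqref{eq:key} is one of the two estimates in that bootstrap, and it is the only one we need. Formula \eqref{eq:Wprime} replaces the two special kernels used there to prove monotonicity and convexity.

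\subsection{Scaling factors}
The identity in Theorem \ref{thm:mu} and the lower bound on $\mu$ are those of \cite[Theorem 4.3]{HQWW}. The upper bound is obtained there through four further special functions. Here it comes from the sum of squares \eqref{eq:Q}. We have not tried to reach the better focusing threshold of \cite{HQS}.

\subsection{Tails and smoothness}
The uniform estimates in \cite[Lemmas 4.7--4.9]{HQWW} use a compactness argument that includes convergence of the masses $b$, followed by two moment identities. Lemma \ref{lem:uniform} also uses compactness, but it needs only pointwise convergence of $W$, and \eqref{eq:log} replaces the moment identities. The integration of the tails and the regularity induction follow the ideas of \cite[Theorems 4.10 and 4.12]{HQWW}.

\appendix

\section{The parabolic cap}\label{app:cap}

For $f_*=(1-x^2)_+$, symmetry in $x$ and $y$ gives
\[
\int_0^1\!\!\int_0^1\rho^{2n}f_*(x)f_*(y)\dd x\dd y
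=2\int_0^1(1-y^2)\left(\frac y{2n+1}-\frac{y^3}{2n+3}\right)\dd y
=\frac12\left(\frac1{2n+1}-\frac1{3(2n+3)}\right).
\]
We insert this into \eqref{eq:Q} and expand the product. Three of the four resulting series telescope, and
\[
\pi^2Q(f_*)=\sum_{n\ge1}\left(\frac1{2n-1}+\frac1{2n+1}\right)\left(\frac1{2n+1}-\frac1{3(2n+3)}\right)
=\frac12+\left(\frac{\pi^2}8-1\right)-\frac19-\frac1{18}.
\]
So $\pi^2Q(f_*)=\pi^2/8-2/3$, and $2Q(f_*)/b_*^2=\frac98\pi^2Q(f_*)=\overline\mu$.

\section{Facts about the Hilbert transform}\label{app:hilbert}

Our convention is $\HH(g)(x)=\frac1\pi\,\mathrm{P.V.}\int_\R\frac{g(y)}{x-y}\dd y$. The operator $\HH$ is an isometry of each $H^k(\R)$. By M.~Riesz's theorem it is bounded on $L^r(\R)$ for $1<r<\infty$, and $\int\HH(g)h=-\int g\HH(h)$ for $g\in L^r$ and $h\in L^{r/(r-1)}$.

If $g\in L^2(\R)\cap H^k_{loc}(I)$ for an open interval $I$, then $\HH(g)\in H^k_{loc}(I)$. Indeed, for $\chi\in C_c^\infty(I)$ we have $\HH(\chi g)\in H^k(\R)$, while $\HH((1-\chi)g)$ is smooth on any open set where $\chi=1$.

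Finally, for $f$ and $\om=-xf$ as in Section \ref{sec:reformulation}, the identity $\frac y{x-y}=\frac x{x-y}-1$ gives
\begin{equation}\label{eq:commutator}
u'=-\HH(xf)=b-x\HH(f).
\end{equation}

\end{document}
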